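\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\xi}
\newcommand{\cs}{\mathsf c}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Var}{\operatorname{Var}}

\title[Large composite waves for the inflow problem]{Stability of a generic composite wave with large components for the inflow problem of the Navier--Stokes--Fourier system}
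\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the inflow problem of the one-dimensional Navier--Stokes--Fourier system, we prove the time-asymptotic stability of the superposition of a degenerate boundary layer, a rarefaction wave, a viscous contact wave and a weak viscous shock. The result holds for every adiabatic exponent $\gamma>1$, and the first three waves may be arbitrarily strong. It was previously known for $1<\gamma\le2$ with a weak boundary layer and a weak contact wave. The shock may also be arbitrarily strong, provided that it is spectrally stable as a single wave. If the shock is replaced by a rarefaction wave, no condition on any wave is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In Lagrangian mass coordinates, a viscous and heat-conducting ideal gas flowing into a half-line obeys the Navier--Stokes--Fourier (NSF) system
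\[
v_t=u_x,\qquad u_t+p_x=\Big(\mu\frac{u_x}v\Big)_x,\qquad
\frac R{\gamma-1}\theta_t+pu_x=\Big(\kappa\frac{\theta_x}v\Big)_x+\mu\frac{u_x^2}v
\]
in the region $x>-(u_-/v_-)t$, where $p=R\theta/v$. The unknown $U=(v,u,\theta)$ equals $U_-$ on the boundary, with $u_->0$, and tends to $U_+$ at infinity. We treat subsonic boundary data that are joined by a boundary layer to a sonic state $U_*$, so that $u_*^2=\gamma R\theta_*$ and $u_*/v_*=u_-/v_-$.

We choose units in which $R=\mu=1$ and $U_*=(1,1,1/\gamma)$. The remaining parameters $\gamma>1$ and $\kappa>0$ are arbitrary. Set $\x=x+t$ and
\[
D=\partial_t+\partial_\x,\quad c_v=\frac1{\gamma-1},\quad c_p=c_v+1,\quad
\tau=\frac{u_\x}v,\quad \Pi=p-\tau,\quad Q=\kappa\frac{\theta_\x}v .
\]
The problem becomes
\begin{equation}\label{NSF}
\begin{cases}
Dv=u_\x,\quad Du+\Pi_\x=0,\quad c_vD\theta+\Pi u_\x=Q_\x,& t>0,\ \x>0,\\
U(t,0)=U_-,\quad U(0,\x)=U_0(\x).
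\end{cases}
\end{equation}
Its characteristic speeds are $1$ and $1\pm\cs$, where $\cs(U)=\sqrt{\gamma p/v}$. We now describe four waves that connect $U_-,U_*,U_m,U^*,U_+$ in this order. They involve a large parameter $L$, and we write
\[
s=t+L^2 .
\]

\noindent$\bullet$ {\bf Boundary layer solution:} By \cite[Theorem 2.1]{WYY}, the nonconstant stationary solutions of the equations in \eqref{NSF} that tend to $U_*$ lie on a single orbit. On it $u=v$, $v_\x>0$, $\theta_\x<0$, and $v$ takes every value in $(0,1)$. Let $U_-$ be any point of this orbit, or $U_-=U_*$. We denote by $U^B(\x)$ the stationary solution with $U^B(0)=U_-$.

\smallskip\noindent$\bullet$ {\bf 1-rarefaction wave:} Let $U_m$ lie on the curve $v\ge1$, $\theta=v^{1-\gamma}/\gamma$, $du/dv=\cs$ issuing from $U_*$. The smooth rarefaction $U^R(t,\x)$ takes values on this curve, and $w=1-\cs(U^R)$ solves
\begin{equation}\label{burgers}
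w_t+ww_\x=0,\quad w(0,\x)=\big(1-\cs(U_m)\big)W\Big(\frac\x L\Big),\quad W(z)=\frac1{8!}\int_0^{\max(z,0)}y^8e^{-y}dy .
\end{equation}

\noindent$\bullet$ {\bf Viscous contact wave:} Let $u^*=u_m$ and $p^*=p_m$, and put $k=\kappa p_m/c_p$. For any $\theta^*>0$ the problem
\begin{equation}\label{Theta}
-\tfrac12\eta\Theta'=k(\ln\Theta)'',\qquad \Theta(-\infty)=\theta_m,\quad\Theta(+\infty)=\theta^*
\end{equation}
has a unique positive solution \cite{DP}. As in \cite{HLM}, we set
\[
U^C=\Big(\frac{\Theta(\eta)}{p_m},\ u_m+\frac\kappa{c_p}\partial_\x\ln\Theta(\eta),\ \Theta(\eta)\Big),\qquad \eta=\frac{\x-s}{\sqrt s}.
\]

\noindent$\bullet$ {\bf Viscous 3-shock wave:} Let $U^*,U_+$ and $\sigma$ satisfy the Rankine--Hugoniot and Lax conditions
\begin{equation}\label{RH}
\begin{gathered}
u^*-u_+=\sigma(v_+-v^*),\qquad p^*-p_+=\sigma(u^*-u_+),\\
c_v(\theta^*-\theta_+)=\tfrac12(p^*+p_+)(v_+-v^*),\qquad \cs(U_+)<\sigma<\cs(U^*).
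\end{gathered}
\end{equation}
The strength of the shock is $\delta=u^*-u_+>0$. Let $U^S(y)$ be its viscous profile \cite{Gil}, with $u^S(0)=u^*-\delta/2$. Given a shift $X(t)$, we evaluate it at
\[
y=\x-(1+\sigma)s-X(t).
\]
We call the shock \emph{spectrally stable} if the $L^2(\R)$ spectrum of the linearization about $U^S$, in the frame of the shock, lies in $\{\operatorname{Re}\lambda<0\}\cup\{0\}$.

\smallskip
The composite wave is
\[
\cU=U^B+U^R+U^C+U^S-U_*-U_m-U^* .
\]

\subsection{Main Result}
Any choice of the first three waves satisfies, for some $\Lambda\ge1$,
\begin{equation}\label{Lambda}
v_-\ge\Lambda^{-1},\qquad v_m\le\Lambda,\qquad \Lambda^{-1}\le\theta^*\le\Lambda .
\end{equation}

\begin{theo}\label{thm1}
For every $\gamma>1$, $\kappa>0$ and $\Lambda\ge1$ there are positive constants $\delta_0,\e_0,L_0,C$ with the following property. Assume \eqref{Lambda} and $\delta\le\delta_0$. Let $L\ge L_0$ and $X(0)=\beta\ge0$. If
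\[
U_0(0)=U_-\qquad\text{and}\qquad\|U_0-\cU(0)\|_{H^1(\R_+)}\le\e_0,
\]
then \eqref{NSF} has a unique global solution, and there is a $C^1$ shift $X$ such that $U-\cU\in C([0,\infty);H^1)$ and
\[
\sup_{t\ge0}\|(U-\cU)(t)\|_{H^1}\le C\big(\|U_0-\cU(0)\|_{H^1}+L^{-1/16}\big).
\]
The $u$- and $\theta$-components of $(U-\cU)_{\x\x}$ belong to $L^2(0,\infty;L^2)$, and
\begin{equation}\label{asym}
\lim_{t\to\infty}\Big(\sup_{\x>0}|U(t,\x)-\cU(t,\x)|+|\dot X(t)|\Big)=0 .
\end{equation}
\end{theo}

\begin{theo}\label{thm2}
Let the shock be spectrally stable and of any strength. Then Theorem~\ref{thm1} holds without the condition $\delta\le\delta_0$, with $\e_0,L_0,C$ depending also on the shock.
\end{theo}

Suppose instead that $U_+$ lies on the 3-rarefaction curve of $U^*$, on which $v\le v^*$, $du/dv=-\cs$ and the entropy is constant. Put $w^*=1+\cs(U^*)$ and $w_+=1+\cs(U_+)$. Let $U^{R_3}$ take values on this curve, with $1+\cs(U^{R_3})$ solving the Burgers equation with data $w^*+(w_+-w^*)W((\x-w^*L^2)/L)$.

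\begin{theo}\label{thm3}
With $U^{R_3}$ in place of $U^S$ and no shift, Theorem~\ref{thm1} holds for arbitrary strengths of all four waves, with $\e_0,L_0,C$ depending also on $U_+$.
\end{theo}

\begin{rem}
(1) The limit in \eqref{asym} does not depend on $L$. As $t\to\infty$, $U^R$ approaches the inviscid rarefaction uniformly, and changing $L$ changes $U^C$ by $O(t^{-1/2})$. The offset of the shock can be absorbed in $X$.

(2) Theorem~\ref{thm1} contains \cite[Theorem 1.1]{HKLO}. Fix $L$ large and take $1/L$ as the smoothing parameter of that paper. Its initial rarefaction then differs from ours by $O(L^{-1/2})$ in $H^1$. If the other three waves are weak enough, they contribute less than $\e_0/2$ to the norm used there.

(3) The initial data must be close to a configuration in which the waves are separated and the rarefaction and contact waves are spread out. This is the meaning of $L\ge L_0$.

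(4) One would like to have Theorem~\ref{thm2} for every shock. We do not prove this. The theorem reduces it to the spectral stability of a single shock on the whole line, which to our knowledge is open in general. Evans function computations support it at all amplitudes for $1.2\le\gamma\le3$ and a physical range of $\kappa$ \cite{HLZ}. An analytic proof for sufficiently strong shocks is given in the preprint \cite{Hum}. Neither result is used below.
\end{rem}

\subsection{Previous Results}
For the barotropic inflow problem, Matsumura and Nishihara \cite{MN} proved the stability of boundary layers, including large expansive ones, and of their superpositions with rarefactions. Han, Kang, Kim, Kim and Oh \cite{HKKKO} combined a large degenerate layer with a weak rarefaction and a weak shock.

For the NSF system, Qin and Wang \cite{QW} treated the pattern of Theorem~\ref{thm3} under smallness conditions. Wang, Yang and Yu \cite{WYY} constructed the large layers. The closest work is that of Huang, Kang, Lee and Oh \cite{HKLO}. They proved Theorem~\ref{thm1} for $1<\gamma\le2$ when only the rarefaction is large. They use the method of $a$-contraction with shifts \cite{KV}, following the treatment of the Cauchy problem in \cite{KVW}.

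The stability theorems for viscous contact waves in \cite{HLM,HW,LL} assume a small jump. A single contact wave whose jump need not be small is studied in \cite{Zh}. For a single large shock, and for a single large noncharacteristic layer, spectral conditions imply stability under integrable perturbations \cite{MZ,NZ}. These results do not cover sonic layers or superpositions with rarefactions.

\subsection{Idea of Proof}
We glue the waves with cutoffs that move linearly in time, so that each wave is analyzed in its own region. The shock then does not see the coefficients of the rarefaction, which removes the restriction $\gamma\le2$. In each region we correct the relative entropy.

In the boundary layer we replace the pressure by the total stress $\Pi$ in the coefficient of the volume perturbation. The dissipation becomes a sum of squares and one cross term, see \eqref{QB}. Two inequalities that hold along the whole orbit make it positive.

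In the contact wave we first show that the acoustic part of the perturbation is negligible, using a variant of a multiplier from \cite{HLM}. We then divide the entropy part of the energy by a supersolution of the linearized diffusion equation. This is a ground state transform, in the spirit of \cite{MMP}. It creates a cross term, which we remove with a compensating functional of Kawashima type \cite{Kaw}.

For a weak shock we follow \cite{KV,KVW}. For a strong shock, a weighted relative entropy is still dissipated on steady perturbations. This is a linearized form of the inviscid mechanism of Leger and Vasseur \cite{LV}. The remaining error is a localized time derivative, and spectral stability controls it.

\subsection{Organization of the Paper}
Section~\ref{S2} collects properties of the waves. Section~\ref{S3} deduces the theorems from an a priori estimate, and Section~\ref{S4} bounds the error terms. Sections~\ref{S5} and~\ref{S6} contain the $L^2$ and $H^1$ estimates. The one step that differs for strong shocks is proved in Section~\ref{S7}.

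\section{Preliminaries}\label{S2}
We refer to the settings of Theorems~\ref{thm1} and~\ref{thm2} as cases (W) and (S). The positive constants $c,C$ depend only on $\gamma,\kappa,\Lambda$, and in case (S) on the shock.

\subsection{Boundary Layer Solution}
\begin{lem}\label{lemB}
Along $U^B$ we have $\Pi=1+\frac1\gamma-v$, $u_\x=\theta-v\Pi$, and
\begin{equation}\label{Bdecay}
|U^B-U_*|\le\frac C{1+\x},\qquad |U^B_\x|+|U^B_{\x\x}|\le Cu^B_\x\le C|U^B-U_*|^2 .
\end{equation}
Moreover, there is $\rho_0=\rho_0(\gamma,\kappa,\Lambda)<1$ such that
\begin{equation}\label{Bkey}
Q_\x\ge0,\qquad Q^2\le2\rho_0\,\kappa p\,\Pi u_\x .
\end{equation}
\end{lem}
\begin{proof}
We may assume $U_-\ne U_*$. Parametrize the orbit by $z=1-v\in(0,1)$, write $'=d/dz$, and put $A=-Q>0$. Integrating the stationary equations gives
\[
\Pi=\frac1\gamma+z,\qquad \tau=\frac\theta v-\Pi>0,\qquad A=\frac z\gamma+\frac{z^2}2-c_v\Big(\theta-\frac1\gamma\Big).
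\]
Since $\theta>1/\gamma$, we have $0<A<\Pi^2/2$, and $\theta$ is bounded. Also
\[
\theta'=\frac A{\kappa\tau},\qquad A'=\Pi-c_v\theta',\qquad v\tau'=\theta'+p-v .
\]

At a zero of $A'$ we have $\theta'=(\gamma-1)\Pi$. There $v\tau'>\gamma\Pi-v>0$, and so
\[
A''=1+\frac{c_vA\tau'}{\kappa\tau^2}>0 .
\]
Since $A(0+)=0<A$, the function $A'$ is positive at points arbitrarily close to $0$. It cannot have a first zero after such a point. Hence $A'>0$ on $(0,1)$, and $Q_\x=A'v_\x>0$.

In particular $\theta'<(\gamma-1)\Pi$. Therefore
\[
\rho:=\frac{Q^2}{2\kappa p\Pi u_\x}=\frac{A^2}{2\kappa\theta\tau\Pi}=\frac{A\theta'}{2\theta\Pi}
\]
tends to $0$ as $z\to0$. Suppose that $\rho$ reaches $1$ at a first point. There $\theta'=2\theta\Pi/A>4\theta/\Pi>4v$, so $\tau'>0$. There also $2A'/A<2\Pi/A=\theta'/\theta$. Thus
\[
(\ln\rho)'=\frac{2A'}A-\frac{\theta'}\theta-\frac{\tau'}\tau-\frac1\Pi<0,
\]
a contradiction. So $\rho<1$, and compactness gives \eqref{Bkey} for $v\ge\Lambda^{-1}$.

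Finally, the formulas above give $c_vv_\x+A=(c_v+\frac12)z^2$ and $A=\kappa\tau\theta'\le Cv_\x$. Hence $cz^2\le v_\x\le Cz^2$. This proves \eqref{Bdecay}, because $(v,\theta)$ solves a smooth autonomous system.
\end{proof}

\subsection{Approximate Rarefaction Wave}
\begin{lem}\label{lemR}
The wave $U^R$ solves the Euler equations, so $c_vD\theta^R=-p^Ru^R_\x$. It satisfies
\begin{gather*}
|U^R_\x|\le Cu^R_\x\le\frac C{t+L},\qquad |U^R-U_*|\le\frac{C\x}{t+L},\\
\|U^R_{\x\x}\|_{L^1}+\|U^R_{\x\x}\|_{L^\infty}^2\le\frac C{t+L}.
\end{gather*}
With $w_m=1-\cs(U_m)$, we have $|U^R-U_m|+|U^R_\x|+|U^R_{\x\x}|\le Ce^{-(\x-w_mt)/(2L)}$.
\end{lem}
\begin{proof}
Let $w_0=w(0,\cdot)$. Then $w_\x=w_0'/(1+tw_0')$ and $w_{\x\x}=w_0''/(1+tw_0')^3$, evaluated at the foot $\x_0\ge\x-w_mt$ of the characteristic. We have $w(t,0)=0$, $0\le w_0'\le C/L$ and $|w_0''|^2\le Cw_0'$. Since $w_0'$ is unimodal, $\|w_{\x\x}\|_{L^1}=2\max w_\x$. The claims follow, as $U^R$ is a smooth function of $w$.
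\end{proof}

\subsection{Viscous Contact Wave}
By \eqref{Theta}, $(\ln\Theta)'$ is a constant multiple of
\[
G(\eta)=\exp\Big(-\frac1{2k}\int_0^\eta z\Theta(z)\,dz\Big).
\]
So $\Theta$ is monotone and lies between its end values. It follows that
\begin{equation}\label{Gauss}
e^{-C\eta^2}\le G\le e^{-c\eta^2},\qquad |\Theta^{(n)}|\le C(1+|\eta|)^{n-1}G\quad(n=1,2,3).
\end{equation}
The wave $U^C$ satisfies $Dv^C=u^C_\x$, $p_mu^C_\x=D\Theta$ and $Q^C_\x=c_pD\Theta$.

Fix $\alpha\in[\frac12,1)$ with $(1-\alpha)\sup|\eta(\ln\Theta)'|\le\frac14$, and put
\[
\Gamma=G^\alpha,\qquad \omega_C=s^{-1}(1+\eta^2)\Gamma(\eta)\le Cs^{-1}.
\]
\begin{lem}\label{lemC}
There is a constant $K_0$ such that $M_0=1+K_0\Gamma(\eta)$ satisfies
\[
D(\Theta M_0)-k\,\partial_\x^2M_0\ge\omega_C .
\]
\end{lem}
\begin{proof}
We have $D\eta=-\eta/(2s)$ and $k\Gamma'=-\frac\alpha2\eta\Theta\Gamma$. Hence
\[
s\big(D(\Theta\Gamma)-k\Gamma_{\x\x}\big)
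=\Theta\Gamma\Big[\frac\alpha2-\frac{1-\alpha}2\eta(\ln\Theta)'+\frac{\alpha(1-\alpha)}{4k}\eta^2\Theta\Big]\ge c(1+\eta^2)\Gamma .
\]
Since $|D\Theta|\le C\omega_C$, it suffices to take $K_0$ large.
\end{proof}

\subsection{Viscous Shock Wave}
After one integration the profile solves a planar system. By \cite{Gil}, it is a monotone orbit joining a hyperbolic saddle and a hyperbolic node. This gives the first part of the next lemma in case (S). For case (W) we refer to \cite{KVW}. We write $\cs^*=\cs(U^*)$.

\begin{lem}\label{lemS}
The function $u^S$ is decreasing, $|U^S-U^*|\le C\delta e^{-c\delta|y|}$ for $y\le0$, and
\[
|U^S_{yy}|\le C|U^S_y|\le C\delta^2e^{-c\delta|y|}\quad\text{on }\R .
\]
In case {\rm(W)} we also have $u^S_y<0$, $|U^S_y|\le C|u^S_y|$, and
\begin{equation}\label{weak}
|\sigma-\cs^*|\le C\delta,\qquad \Big|c_v\theta^S_y-\frac{p^*}{\cs^*}u^S_y\Big|\le C\delta|u^S_y| .
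\end{equation}
\end{lem}

Eliminating $\theta^S$ from the integrated equations gives
\[
\sigma c_vu^S_y+Q^S=\sigma(c_v+\tfrac12)(u^S-u^*)(u^S-u_+).
\]
By \eqref{weak}, the variable $x=(u^*-u^S)/\delta\in(0,1)$ therefore satisfies, in case (W),
\begin{equation}\label{Jac}
\frac{dx}{dy}=(1+O(\delta))\frac{(\gamma+1)\delta}{2(1+\kappa')}\,x(1-x),\qquad \kappa'=\frac{\kappa(\gamma-1)^2}\gamma .
\end{equation}

\subsection{Poincar\'e-type Inequality}
For a function $\phi$ on $(x_0,1)$ with mean $\bar\phi$, let $\Var\phi=\int_{x_0}^1|\phi-\bar\phi|^2dx$.
\begin{lem}[\cite{KV,HKKL}]\label{lemP}
$\displaystyle 2\Var\phi\le\int_{x_0}^1(x-x_0)(1-x)|\phi'|^2dx$.
\end{lem}

\section{A Priori Estimates and Proof of Main Theorems}\label{S3}
\subsection{Local Existence}
We use the standard local theory, see \cite[Proposition 3.1]{HKLO}. Suppose that $U_0-U_+\in H^1$, $U_0(0)=U_-$ and $\inf v_0,\inf\theta_0>0$. Then \eqref{NSF} has a unique solution with $U-U_+\in C([0,T_0];H^1)$ and $(u,\theta)_{\x\x}\in L^2(0,T_0;L^2)$. The time $T_0$ depends only on the norm and the lower bounds of the data. The energy identities below are justified in this class by mollification.

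\subsection{Construction of the Profile, the Shift and the Weights}
Fix $d>0$ with $4d\le\min\{\cs(U_m),\sigma\}$. Divide $\R_+$ into
\[
\Omega_1=\{\x\le(1-2d)s\},\qquad\Omega_2=\{|\x-s|\le ds\},\qquad\Omega_3=\{\x\ge(1+2d)s\},
\]
and the remaining set $\cT$. All cutoffs are smooth functions of $\x/s$ with values in $[0,1]$. Choose $\zeta_1+\zeta_2+\zeta_3=1$ with $\zeta_i=1$ on $\Omega_i$, $\zeta_1=0$ for $\x\ge s$, and $\zeta_3=0$ for $\x\le s$. Let $\zeta$ be supported inside $\Omega_2$, with $\zeta=1$ for $|\x-s|\le ds/2$. Define
\[
\bar U=\zeta_1(U^B+U^R-U_*)+\zeta_2U^C+\zeta_3U^S .
\]
A bar on $p,\tau,\Pi,Q$ means evaluation at $\bar U$. We measure the perturbation by
\[
f=\ln\frac v{\bar v},\qquad\psi=u-\bar u,\qquad g=\ln\frac\theta{\bar\theta},\qquad Z=(f,\psi,g),\qquad Y=(\psi,g).
\]
Then $Z(t,0)=0$. For small $Z$, the $H^1$ norms of $Z$ and $U-\bar U$ are equivalent. The pressure and entropy perturbations are $r=g-f$ and $h=(f+c_vg)/c_p$. They satisfy
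\begin{equation}\label{rh}
g=h+\frac r{c_p},\qquad f=h-\frac r\gamma,\qquad f^2+c_vg^2=c_ph^2+\frac{r^2}\gamma .
\end{equation}

Let $\cZ=(v^S_y/v^S,\,u^S_y,\,\theta^S_y/\theta^S)$. In case (S), fix $\varphi\in C_c^\infty(\R;\R^3)$ with $\int\cZ\cdot\varphi\,dy=1$. The shift solves $X(0)=\beta$ and
\begin{equation}\label{shift}
\dot X=\frac{m_0}\delta\int_{\Omega_3}|u^S_\x|\,z\,d\x\quad\text{in case (W)},\qquad
\dot X=-\int Z\cdot\varphi(y)\,d\x\quad\text{in case (S)}.
\end{equation}
Here $m_0=(\gamma+1)/v^*$ and $z=\frac12(\psi+p^*r/\cs^*)$. The right-hand sides are continuous in $t$ and locally Lipschitz in $X$. So $X$ is well defined and $C^1$, and $|\dot X|\le C\|Z\|_{L^\infty}$.

With $K_0$ from Lemma~\ref{lemC} and a constant $K$ fixed in Lemma~\ref{lem3}, the weights are
\[
a=1+K\zeta_3(u^*-u^S),\qquad M=1+K_0\zeta\Gamma(\eta),\qquad b=1-\frac1M .
\]

\subsection{A Priori Estimates}
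Write $\|\cdot\|$ for the $L^2$ norm. Put $\omega=u^B_\x+\omega_C+|U^S_\x|$ and
\begin{gather*}
\mathbf d=|Z_\x|^2+|Y_{\x\x}|^2+\omega|Z|^2,\qquad \cD=\int\mathbf d\,d\x+\delta\dot X^2,\\
\cA=\sup_{[0,T]}\|Z\|_{H^1}^2+\int_0^T\cD\,dt .
\end{gather*}
\begin{prop}\label{propAP}
There are positive constants $\e,\delta_0,L_0,C_0$ with the following property. Let $L\ge L_0$, and let $\delta\le\delta_0$ in case {\rm(W)}. Then every solution on $[0,T]$ with $\sup_{[0,T]}\|Z\|_{H^1}\le\e$ satisfies
\[
\cA\le C_0\big(\|Z(0)\|_{H^1}^2+L^{-1/8}\big).
\]
\end{prop}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
By \eqref{glue} below, $\|Z(0)\|_{H^1}\le C(\|U_0-\cU(0)\|_{H^1}+L^{-1})$. Choose $\e_0$ and $L_0$ so that both $\|Z(0)\|_{H^1}^2$ and the bound in Proposition~\ref{propAP} are at most $\e^2/4$. Then $\|Z(t)\|_{H^1}$ never reaches $\e$. Hence the solution is global, and the proposition holds with $T=\infty$.

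The quantity $\int e_1\,d\x$ of Lemma~\ref{lemH2} is equivalent to $\|Z_\x\|^2$. Both it and its derivative are integrable in time, so it tends to $0$. Thus $\|Z\|_{L^\infty}^2\le2\|Z\|\|Z_\x\|\to0$ and $\dot X\to0$. Finally, \eqref{glue} transfers all the conclusions from $\bar U$ to $\cU$. \qed

\subsection{Notations}
From now on we assume the hypotheses of Proposition~\ref{propAP}. The constants $K_0$ and $K$ are fixed first. The numbers $\e$, $\delta_0$, $1/L_0$ are then taken small. In particular $|\dot X|\le C\e\le d$, so $y\le\x-(1+3d)s$.

Let $\vartheta=\e+L^{-1/8}+\delta$ in case (W), and $\vartheta=\e+L^{-1/8}$ in case (S). Set
\[
\cR=\|Z(0)\|_{H^1}^2+L^{-1/8}+\vartheta\cA,\qquad \cE=\cR+\sqrt{\cR\cA}.
\]
It suffices to prove $\cA\le C\cE$. Indeed, this gives $\cA\le C\cR$, and $C\vartheta\cA$ can be absorbed.

A function on $(0,T)\times\R_+$ or on $(0,T)$ is \emph{negligible} if its $L^1$ norm is at most $C\cE$. We write $\simeq$ and $\succeq$ for $=$ and $\ge$ up to negligible terms. The letter $\nu$ denotes any nonnegative function with
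\[
\|\nu(t)\|_{L^1}\le C(t+L)^{-7/8},\qquad\|\nu(t)\|_{L^\infty}\le C(t+L)^{-1/2}.
\]

\section{Wave Interaction Estimates}\label{S4}
\subsection{Errors of the Profile}
The residual $F=(F_1,F_2,F_3)$ of $\bar U$ is
\[
F_1=D\bar v-\bar u_\x,\qquad F_2=D\bar u+\bar\Pi_\x,\qquad F_3=c_vD\bar\theta+\bar\Pi\bar u_\x-\bar Q_\x .
\]
In $\Omega_3$ it equals $-\dot X(v^S_\x,u^S_\x,c_v\theta^S_\x)$. In $\Omega_1\cup\Omega_2$ we have $F_1=0$.

\begin{lem}\label{lemI}
Each of the following functions is at most $\nu$:
\begin{enumerate}
\item $u^B_\x|U^R-U_*|+u^R_\x|U^B-U_*|+(u^R_\x)^2+|U^R_{\x\x}|$ in $\Omega_1$;
\item $|\bar U_\x|+|\bar U_{\x\x}|+|D\bar U|+|a_\x|+|Da|$ in $\cT$;
\item $u^B_\x$ outside $\Omega_1$, $\omega_C$ outside $\{\zeta=1\}$, and $|U^S_\x|$ outside $\Omega_3$;
\item $|F|+|\partial_\x F_1|$ outside $\Omega_3$.
\end{enumerate}
Moreover,
\begin{equation}\label{glue}
\|\bar U-\cU\|_{H^1}\le Cs^{-1/2},\qquad\|(\bar U-\cU)_{\x\x}\|\le Cs^{-3/2}.
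\end{equation}
\end{lem}
\begin{proof}
By Lemmas~\ref{lemB} and~\ref{lemR}, the first two terms in (1) are at most $C(t+L)^{-1}(1+\x)^{-1}$. Since $s\le(t+L)^2$, their integral over $\Omega_1$ is at most $C\ln(t+L)/(t+L)$. The other two terms are covered by Lemma~\ref{lemR}.

Outside its own region $\Omega_i$, each wave differs from the adjacent constant state by $O(s^{-1})$, and its first two derivatives are $O(s^{-2})$. For $U^B$ and $U^C$ this follows from \eqref{Bdecay} and \eqref{Gauss}. For $U^R$ we use $\x-w_mt\ge2ds$ and $s/L\ge\sqrt s$. For $U^S$ we use $y\le-ds$ and $\delta^ne^{-c\delta s}\le Cs^{-n}$. Derivatives of the cutoffs are $O(s^{-1})$, and $\R_+\setminus\Omega_3$ has length $O(s)$. Together with the decay of the tails in $\Omega_3$, this proves (2), (3), and (4) in $\cT$. It also proves \eqref{glue}, because
\begin{align*}
\cU-\bar U={}&(1-\zeta_1)(U^B-U_*+U^R-U_m)+\zeta_1(U^C-U_m)\\
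&+\zeta_3(U^C-U^*)+(1-\zeta_3)(U^S-U^*).
\end{align*}
In $\Omega_1$, subtracting the equations of $U^B$ and $U^R$ bounds $|F|$ by a multiple of the function in (1). In $\Omega_2$, both $F_2=Du^C-\tau^C_\x$ and $F_3=-\tau^Cu^C_\x$ are $O(s^{-3/2}e^{-c\eta^2})$.
\end{proof}

\begin{lem}\label{lemN}
The following functions have $L^1((0,T)\times\R_+)$ norm at most $C\cR$:
\[
\vartheta\mathbf d,\qquad \nu\big(|Z|+\sqrt{\mathbf d}+\nu\big),\qquad (t+L)^{-1}|Z|\sqrt{\mathbf d},\qquad s^{-3/2}|Z|^2 .
\]
\end{lem}
\begin{proof}
By $\|Z\|_{L^\infty}^2\le2\|Z\|\|Z_\x\|$ and H\"older's inequality,
\[
\iint\nu|Z|\le C\cA^{1/2}\Big(\int_0^\infty(t+L)^{-7/6}dt\Big)^{3/4}\le CL^{-1/8}(1+\cA).
\]
Also $\iint\nu^2\le CL^{-3/8}$. The other bounds follow from the definition of $\cA$ and the Cauchy--Schwarz inequality.
\end{proof}
Since $|Z|$, $|\dot X|$ and $\nu$ are at most $C\vartheta$, their products with $\mathbf d$ are covered as well.

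\subsection{Equations for the Perturbation}
We have $\tau-\bar\tau=\psi_\x/v+\bar\tau(e^{-f}-1)$ and
\[
\pi:=\Pi-\bar\Pi=\bar p(e^r-1)-(\tau-\bar\tau),\qquad q:=Q-\bar Q=\kappa pg_\x+\bar Q(e^r-1).
\]
The perturbation solves
\begin{equation}\label{pert}
\begin{gathered}
Df=\tau-\bar\tau-F_1/\bar v,\qquad D\psi=-\pi_\x-F_2,\\
c_v\theta Dg=q_\x-\Pi\psi_\x-\pi\bar u_\x-(e^g-1)c_vD\bar\theta-F_3 .
\end{gathered}
\end{equation}
We also use these equations in the form
\begin{equation}\label{pertN}
Df=\frac{\psi_\x}{\bar v}+N_1,\quad D\psi=-\bar pr_\x+\frac{\psi_{\x\x}}{\bar v}+N_2,\quad c_vDg=\frac{\kappa g_{\x\x}-\psi_\x}{\bar v}+N_3 .
\end{equation}
To compute $N_3$, note that $c_vD\ln\theta=\frac\kappa v\big[(\ln\theta)_{\x\x}+(\ln\theta)_\x(\ln p)_\x\big]-\tau+\tau u_\x/\theta$. For $N=(N_1,\partial_\x N_1,N_2,N_3)$ we find
\begin{equation}\label{Nbound}
\begin{aligned}
|N|\le C\Big[&|Z|(|Z_\x|+|Y_{\x\x}|)+|Y_\x||Z_\x|+|\bar U_\x||Z_\x|\\
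&+\big(|\bar u_\x|+|\bar p_\x|+|\bar U_\x|^2+|\bar U_{\x\x}|\big)|Z|+|F|+|\partial_\x F_1|\Big].
\end{aligned}
\end{equation}
The first two terms have $L^2$ norm at most $C\e\cD^{1/2}$. In $\Omega_2$ we have $\bar p_\x=0$, and the remaining terms are at most $C(s^{-1/2}|Z_\x|+s^{-1}|Z|)+\nu$. Hence
\begin{equation}\label{N2}
\int_0^T\!\!\int_{\Omega_2}|N|^2\le C(\vartheta^2\cA+L^{-3/8}),\qquad
\int_0^T\!\!\int_{\Omega_2}|N|\big(|N|+\sqrt{\mathbf d}\big)\le C\cR .
\end{equation}

\section{Zeroth Order Estimates}\label{S5}
Define
\begin{align*}
\cA_1&=\sup_{[0,T]}\|Z\|^2+\int_0^T\Big(\|Y_\x\|^2+\int\omega|Z|^2d\x+\delta\dot X^2\Big)dt,\\
\cK&=\sup_{[0,T]}\int\zeta|Z_\x|^2d\x+\int_0^T\!\!\int\zeta|Y_{\x\x}|^2d\x\,dt .
\end{align*}
The goal of this section is the following estimate.
\begin{lem}\label{lemL2}
$\cA_1\le C\big(\cE+\sqrt{\cA\cK}\big)$.
\end{lem}

\subsection{Relative Entropy Estimates}
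Let $\Phi(z)=e^z-1-z$. The relative entropy multiplied by $\bar\theta$, and its flux, are
\[
E=\tfrac12\psi^2+\bar\theta\Phi(f)+c_v\bar\theta\Phi(g),\qquad J=\psi\pi-(1-e^{-g})q .
\]
Multiply the equations \eqref{pert} by $\bar\theta(e^f-1)$, $\psi$ and $1-e^{-g}$. The pressure terms in front of $\psi_\x$ cancel, because $pe^{-g}=\bar pe^{-f}$. We obtain
\begin{equation}\label{RE}
\begin{aligned}
DE+J_\x+\mathcal G={}&-(\tau-\bar\tau)\psi_\x-e^{-g}qg_\x+(1-e^{-g})(\tau\psi_\x-\pi\bar u_\x)\\
&-\bar p\bar u_\x(e^f-1)(1-e^{-f})+D\bar\theta\,\big(\Phi(f)-c_v\Phi(-g)\big),
\end{aligned}
\end{equation}
where $\mathcal G=\bar p(e^f-1)F_1+\psi F_2+(1-e^{-g})F_3$. The quadratic part of the right-hand side is $-\cQ$, where
\begin{equation}\label{Q}
\begin{aligned}
\cQ={}&\frac{\psi_\x^2}{\bar v}+\kappa\bar pg_\x^2-\bar\tau(f+2g)\psi_\x+\bar Qrg_\x+\bar\tau\bar u_\x fg\\
&+\bar p\bar u_\x(f^2-fg+g^2)+\tfrac12D\bar\theta\,(c_vg^2-f^2).
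\end{aligned}
\end{equation}
The remainder is at most
\[
C\e\big[|Y_\x|^2+(|\bar U_\x|^2+|\bar u_\x|+|D\bar\theta|)(f^2+g^2)\big].
\]
It is negligible, except for a term $C\e u^R_\x(f^2+g^2)$ in $\Omega_1$.

Our functional is
\[
\cF=\int\Big(aE-\frac12u^B_\x f^2-\frac{c_p}2\,b\,\Theta h^2\Big)d\x .
\]
It is equivalent to $\|Z\|^2$. To see this, fix a small constant $c_1$. In the part of $\Omega_1$ where $|U^R-U_*|\le c_1$, we have $\bar\theta-u^B_\x=v^B\Pi^B+O(c_1)\ge c$. Everywhere else $u^B_\x\le\nu\le CL^{-1/2}$, by Lemma~\ref{lemI}. In $\Omega_2$ we use \eqref{rh} and $1-b\ge(1+K_0)^{-1}$.

In $\Omega_3$, let $E_0,J_0$ be the quadratic parts of $E,J$. Let $\cQ_0$ be $\cQ$ with $D\bar\theta$ replaced by $-\sigma\theta^S_y$. With $S=\operatorname{diag}(\theta^S,1,c_v\theta^S)$ we have $E_0=\frac12SZ\cdot Z$. Put
\begin{equation}\label{p}
\mathfrak p=a\cQ_0+a_y(\sigma E_0-J_0)-a\dot X\,S\cZ\cdot Z .
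\end{equation}

\begin{lem}\label{lemF}
We have
\[
-\frac{d\cF}{dt}\succeq I_1+I_2+I_3+c\int_{\cT}|Y_\x|^2-C\e\int_{\Omega_1}u^R_\x(f^2+g^2),
\]
where
\begin{gather*}
I_1=\int_{\Omega_1}\Big[\cQ+\frac12u^B_{\x\x}f^2+u^B_\x f\Big(\frac{\psi_\x}{\bar v}-\bar\tau f\Big)\Big],\\
I_2=\int_{\Omega_2}\cQ+\frac d{dt}\int\frac{c_p}2b\Theta h^2,\qquad I_3=\int_{\Omega_3}\mathfrak p .
\end{gather*}
\end{lem}
\begin{proof}
Since $Z(t,0)=0$,
\[
\frac d{dt}\int aE=\int\big[a(DE+J_\x)+EDa+a_\x J\big].
\]
Insert \eqref{RE}. Outside $\Omega_3$ we have $|\mathcal G|\le\nu|Z|$. In $\Omega_1\cup\Omega_2$ we have $a=1$, and in $\cT$ we use Lemma~\ref{lemI}(2). In $\Omega_3$ we have $Da=-(\sigma+\dot X)a_y$, and the integrand is $-\mathfrak p+O(\e\mathbf d)$.

Finally, $D(\frac12u^B_\x f^2)=\frac12u^B_{\x\x}f^2+u^B_\x fDf$. By \eqref{pert}, this gives the last two terms of $I_1$ up to $O(\e\mathbf d)$. It is negligible outside $\Omega_1$.
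\end{proof}

\subsection{The Boundary Layer and the Rarefaction}
\begin{lem}\label{lem1}
$\displaystyle I_1\succeq c\int_{\Omega_1}\big[|Y_\x|^2+(u^B_\x+u^R_\x)(f^2+g^2)\big]$.
\end{lem}
\begin{proof}
Let $\cQ^B$ be the integrand of $I_1$ with $\bar U$ replaced by $U^B$. Along $U^B$,
\[
u_{\x\x}=\theta_\x-(\Pi-v)u_\x,\qquad c_v\theta_\x=Q_\x-\Pi u_\x,\qquad p-\tau=\Pi .
\]
Substituting these relations and completing the square in $\psi_\x$ gives the identity
\begin{equation}\label{QB}
\cQ^B=\frac{(\psi_\x-u_\x g)^2}v+\frac12vu_\x f^2+\frac12Q_\x g^2+\Big[\kappa pg_\x^2+Qrg_\x+\frac12\Pi u_\x r^2\Big],
\end{equation}
with all coefficients evaluated at $U^B$. By \eqref{Bkey}, the third term is nonnegative and the bracket is at least $(1-\sqrt{\rho_0})(\kappa pg_\x^2+\frac12\Pi u_\x r^2)$. Since $g=f+r$,
\begin{equation}\label{QBc}
\cQ^B\ge c\big[|Y_\x|^2+u^B_\x(f^2+g^2)\big].
\end{equation}

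Put $\ell=\cQ^B-\psi_\x^2/v^B-\kappa p^Bg_\x^2$. By Lemmas~\ref{lemR}, \ref{lemI}(1) and~\ref{lemN},
\[
I_1\simeq\int_{\Omega_1}\Big[\frac{\psi_\x^2}{\bar v}+\kappa\bar pg_\x^2+\ell+\frac12p^Ru^R_\x(\gamma f^2+r^2)\Big].
\]
Where $|U^R-U_*|\le c_1$, the first three terms equal $\cQ^B+O(c_1)|Y_\x|^2$, and we use \eqref{QBc}. Elsewhere $u^B_\x\le\nu$, so both $\ell$ and $u^B_\x|Z|^2$ are negligible.
\end{proof}

\subsection{The Contact Wave}
\begin{lem}\label{lemAc}
We have $\int_0^T\!\int\omega_C(\psi^2+r^2)\le C\cR$. Consequently $\sqrt{\omega_C}\,(|\psi|+|r|)\sqrt{\mathbf d}$ is negligible.
\end{lem}
\begin{proof}
Let $K_1=1+\sup(1+\eta^2)|(\ln\Theta)'|$ and $\varrho=s^{-1/2}\zeta e^{K_1\arctan\eta}$. Then $|D\varrho|\le Cs^{-3/2}$, and
\[
\frac{c\,\zeta}{s(1+\eta^2)}-Cs^{-3/2}\le\ \varrho_\x,\ \Big(\frac\varrho{\bar v}\Big)_\x\ \le\frac Cs .
\]
By \eqref{pertN}, $Dr=\big((\gamma-1)\kappa g_{\x\x}-\gamma\psi_\x\big)/\bar v+O(|N|)$. Integration by parts gives
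\begin{align*}
\frac d{dt}\int\varrho\psi r={}&\int\Big[\frac{p_m}2\varrho_\x r^2+\frac\gamma2\Big(\frac\varrho{\bar v}\Big)_\x\psi^2\Big]\\
&+\int\Big[\psi rD\varrho-\Big(\frac{\varrho r}{\bar v}\Big)_\x\psi_\x-(\gamma-1)\kappa\Big(\frac{\varrho\psi}{\bar v}\Big)_\x g_\x+O(\varrho|Z||N|)\Big].
\end{align*}
By \eqref{Nbound}, Lemma~\ref{lemN} covers every term in the second line except $s^{-1/2}|Z|^2\sqrt{\mathbf d}$. For that term,
\[
\iint s^{-1/2}|Z|^2\sqrt{\mathbf d}\le C\int_0^Ts^{-1/2}\|Z\|^{3/2}\cD^{3/4}dt\le C\e\cA,
\]
because $s^{-1/2}\in L^4(0,\infty)$. Also $|\int\varrho\psi r|\le CL^{-1}\cA$. Now integrate in time and use $\omega_C\le C\zeta s^{-1}(1+\eta^2)^{-1}+\nu$.
\end{proof}

\begin{lem}\label{lem2}
$\displaystyle I_2\succeq c\int_{\Omega_2}\big(|Y_\x|^2+\omega_C|Z|^2\big)+k\int br_\x h_\x$.
\end{lem}
\begin{proof}
In $\Omega_2$ we have $\bar p\bar u_\x=D\Theta$, $\kappa\bar p=c_pk$, and
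\[
\bar Q^2+b_\x^2+|D\Theta|+|Db|\le C\omega_C .
\]
By Lemma~\ref{lemAc}, we may replace an undifferentiated $f$ or $h$ by $g$ in each quadratic term below. The terms of \eqref{Q} containing $\bar\tau=O(s^{-1})$ are negligible. Thus
\[
\cQ\simeq\frac{\psi_\x^2}{\bar v}+c_p\Big(kg_\x^2+\frac12D\Theta\,g^2\Big).
\]
The entropy balance $\theta D(\ln v+c_v\ln\theta)=Q_\x+\tau u_\x$ gives
\[
c_p\Theta Dh=e^{-g}(q_\x+\tau u_\x)+(e^{-g}-1)c_pD\Theta .
\]
Multiply by $bh$ and integrate by parts in the term with $q_\x$. The cubic terms are $O(\e\mathbf d)$, and $|h\tau u_\x|\le C\e\mathbf d+\nu|Z|$. Therefore
\[
\frac d{dt}\int\frac{c_p}2b\Theta h^2\simeq c_p\int\Big[\frac12D(b\Theta)g^2-bD\Theta\,g^2-k(b_\x g+bh_\x)g_\x\Big].
\]
Add the two expressions, using $h_\x=g_\x-r_\x/c_p$ and $b=1-1/M$. With $\tilde g=g/M$ we get
\begin{align*}
I_2&\simeq\int_{\Omega_2}\Big[\frac{\psi_\x^2}{\bar v}+c_p\Big(k\tilde g_\x(M\tilde g)_\x+\frac12D(\Theta M)\tilde g^2\Big)+kbr_\x g_\x\Big]\\
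&=\int_{\Omega_2}\Big[\frac{\psi_\x^2}{\bar v}+c_pkM\tilde g_\x^2+\frac{c_p}2\big(D(\Theta M)-kM_{\x\x}\big)\tilde g^2+kbr_\x g_\x\Big].
\end{align*}
By Lemmas~\ref{lemC} and~\ref{lemI}(3), $D(\Theta M)-kM_{\x\x}\ge\omega_C-\nu$. Moreover $g_\x^2\le C(\tilde g_\x^2+\omega_C\tilde g^2)$, and $br_\x g_\x\ge br_\x h_\x$ because $b\ge0$. Lemma~\ref{lemAc} supplies the other components of $\omega_C|Z|^2$.
\end{proof}

\begin{lem}\label{lemX}
For $t\le T$, $\ \big|\int_0^t\!\int br_\x h_\x\big|\le C\big(\cE+\sqrt{\cA\cK}\big)$.
\end{lem}
\begin{proof}
The second equation of \eqref{pertN} gives
\[
p_m\int br_\x h_\x=-\frac d{dt}\int b\psi h_\x+\int\Big[\psi h_\x Db-(b\psi)_\x Dh+bh_\x\Big(\frac{\psi_{\x\x}}{\bar v}+N_2\Big)\Big].
\]
The other two give $c_pDh=\kappa g_{\x\x}/\bar v+N_1+N_3$, in which $\psi_\x/\bar v$ has cancelled. Since $b\le C\zeta$, we have $|\int b\psi h_\x|\le C\sqrt{\cA\cK}$. The last integrand is supported in $\Omega_2$ and is at most
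\[
Cs^{-1}|Z||Z_\x|+C\big(\sqrt{\omega_C}\,|\psi|+\zeta|Z_\x|\big)\big(|Y_{\x\x}|+|N|\big).
\]
Now apply Lemmas~\ref{lemN} and~\ref{lemAc} and the bound \eqref{N2}.
\end{proof}

\subsection{The Shock}
\begin{lem}\label{lem3}
If $K$ is a sufficiently large constant, then
\[
I_3\succeq c\int_{\Omega_3}\big(|Y_\x|^2+|U^S_\x||Z|^2\big)+c\delta\dot X^2 .
\]
\end{lem}
\begin{proof}[Proof in case {\rm(W)}]
Let $n=(n_1,n_2)=(\psi-p^*r/\cs^*,\,h)$, so that $(z,n)$ are linear coordinates for $Z$. We freeze the coefficients of \eqref{p} at $U^*$, using Lemma~\ref{lemS}, $\sigma v^S_y=-u^S_y$ and \eqref{rh}. This changes $I_3$ by $O(\delta\cD)$, and gives
\[
I_3\simeq\mathcal I+\int_{\Omega_3}|u^S_\x|\Big[\frac{K\cs^*}2(n_1^2+c_p\theta^*n_2^2)-\frac{p^*}2(\gamma f^2+r^2)+2\dot Xz\Big]d\x ,
\]
where $\mathcal I=\int_{\Omega_3}(\psi_\x^2/v^*+\kappa p^*g_\x^2)$. By \eqref{rh},
\begin{gather*}
\psi=z+O(|n|),\qquad\sqrt{\kappa p^*}\,g=\sqrt{\kappa'/v^*}\,z+O(|n|),\\
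\frac{p^*}2(\gamma f^2+r^2)=\frac{m_0}2z^2+O(|n||z|+|n|^2)\le\frac{7m_0}{12}z^2+C|n|^2 .
\end{gather*}

The variable $x$ of \eqref{Jac} maps $\Omega_3$ onto $[x_0,1)$ with $x_0\le\frac12$, and $|u^S_\x|d\x=\delta\,dx$. By \eqref{Jac} and Lemma~\ref{lemP},
\[
\mathcal I\ge(1-C\delta)\frac{(\gamma+1)\delta}{1+\kappa'}\Big(\frac{\Var\psi}{v^*}+\kappa p^*\Var g\Big)\ge\delta\Big(\frac89m_0\Var z-C\int|n|^2dx\Big).
\]
We have $\Var z\ge\int z^2dx-2(\int z\,dx)^2$, and $\dot X=m_0\int z\,dx$ by \eqref{shift}. Using three quarters of $\mathcal I$, we obtain
\[
I_3\succeq\frac14\mathcal I+\delta\Big[\frac{m_0}{12}\int z^2dx+\frac{2m_0}3\Big(\int z\,dx\Big)^2+(cK-C)\int|n|^2dx\Big].
\]
Here $c$ and $C$ do not depend on $K$. Taking $K$ large proves the claim.
\end{proof}
Case (S) is proved in Section~\ref{S7}.

\subsection{Conclusion}
Insert Lemmas~\ref{lem1}, \ref{lem2} and~\ref{lem3} into Lemma~\ref{lemF}. For small $\e$, Lemma~\ref{lem1} absorbs the term $C\e u^R_\x(f^2+g^2)$. Integrate in time and use Lemma~\ref{lemX}.

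Two parts of $\int\omega|Z|^2$ remain. The tails of the three weights outside their own regions are negligible by Lemma~\ref{lemI}(3). By \eqref{Bdecay} and Hardy's inequality, $\int u^B_\x\psi^2\le C\|\psi_\x\|^2$. Since $\cF$ is equivalent to $\|Z\|^2$, Lemma~\ref{lemL2} follows. \qed

\section{Higher Order Estimates}\label{S6}
Since $Z(t,0)=0$, on the boundary we have $DZ=Z_\x$ and $f_\x=\psi_\x/v_-$. Hence every boundary term below is at most
\begin{equation}\label{trace}
C|Y_\x(t,0)|^2\le C\|Y_\x\|\|Y_{\x\x}\| .
\end{equation}
We also use $|\bar U_\x|^2+|\bar U_{\x\x}|^2\le C\omega+\nu$ and $\|F\|^2+\|\partial_\x F_1\|^2\le C\delta\dot X^2+\|\nu\|^2$.

\subsection{Estimates on the Specific Volume}
\begin{lem}\label{lemH1}
$\displaystyle\sup_{[0,T]}\|f_\x\|^2+\int_0^T\|f_\x\|^2dt\le C\big(\cA_1+\cR+\sqrt{\cA_1\cA}\big)$.
\end{lem}
\begin{proof}
This is Kanel's argument \cite{Kan}. We have the identity
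\begin{equation}\label{Kanel}
D\big(\tfrac12f_\x^2-\psi f_\x\big)+(\psi Df)_\x=f_\x D(f_\x-\psi)+\psi_\x Df .
\end{equation}
By \eqref{pert},
\[
D(f_\x-\psi)=p(g_\x-f_\x)+\bar p_\x(e^r-1)+F_2-(F_1/\bar v)_\x .
\]
So the right-hand side of \eqref{Kanel} is at most
\[
-cf_\x^2+C\big(|Y_\x|^2+|\bar U_\x|^2|Z|^2+|F|^2+|\partial_\x F_1|^2\big).
\]
Integrate, and use \eqref{trace} and $|\psi f_\x|\le\frac14f_\x^2+\psi^2$.
\end{proof}

\subsection{Estimates on the Velocity and the Temperature}
Let $e_1=\frac12(\bar\theta f_\x^2+\psi_\x^2+c_v\bar\theta g_\x^2)$.
\begin{lem}\label{lemH2}
We have $\cK\le C\cR$ and
\[
\sup_{[0,T]}\|Y_\x\|^2+\int_0^T\|Y_{\x\x}\|^2dt\le C\Big(\cA_1+\cR+\int_0^T\|f_\x\|^2dt\Big).
\]
Moreover, $\int_0^T|\frac d{dt}\int e_1\,d\x|\,dt\le C(\cA+1)$.
\end{lem}
\begin{proof}
Differentiate the first equation of \eqref{pertN} and multiply it by $\bar\theta f_\x$. Multiply the other two by $-\psi_{\x\x}$ and $-(\bar\theta g_\x)_\x$. The terms $\bar pf_\x\psi_{\x\x}$ cancel. With $J_1=\psi_\x D\psi+c_v\bar\theta g_\x Dg+\bar p\psi_\x g_\x$ we get
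\begin{equation}\label{H1}
\begin{aligned}
&De_1-\partial_\x J_1+\frac{\psi_{\x\x}^2}{\bar v}+\kappa\bar pg_{\x\x}^2\\
&\qquad=O\Big(\big[(|\bar U_\x|+|D\bar U|)|Z_\x|+|N|\big]\big(|Z_\x|+|Y_{\x\x}|\big)\Big).
\end{aligned}
\end{equation}
By \eqref{Nbound}, $\iint|N|^2\le C(\cA_1+\cR+\int_0^T\|f_\x\|^2)$. Integrating \eqref{H1} and using \eqref{trace} and Young's inequality gives the last two claims.

For the first claim, multiply \eqref{H1} by $\zeta$ before integrating. There is no boundary term. On $\Omega_2$,
\[
|\bar U_\x|+|D\bar U|+|\zeta_\x|+|D\zeta|\le Cs^{-1/2}\le C\vartheta,\qquad |J_1|+e_1\le C\sqrt{\mathbf d}\big(\sqrt{\mathbf d}+|N|\big).
\]
So all error terms are at most $C(\vartheta\mathbf d+|N|\sqrt{\mathbf d})$ on $\Omega_2$, and \eqref{N2} gives $\cK\le C\cR$.
\end{proof}

\noindent$\bullet$ {\bf Proof of Proposition~\ref{propAP}.}
Lemmas~\ref{lemH1} and~\ref{lemH2} give $\cA\le C(\cA_1+\cR+\sqrt{\cA_1\cA})$, so $\cA\le C(\cA_1+\cR)$. Lemma~\ref{lemL2} and $\cK\le C\cR$ give $\cA_1\le C\cE$. Thus $\cA\le C\cE$. \qed

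\smallskip\noindent$\bullet$ {\bf Proof of Theorem~\ref{thm3}.}
Take $X\equiv0$, $a\equiv1$, $\vartheta=\e+L^{-1/8}$ and $4d\le\min\{\cs(U_m),\cs^*\}$. Drop the shock terms from $\omega$ and $\cD$. Outside $\Omega_3$ we have $U^{R_3}=U^*$. In $\Omega_3$ we have $F_1=0$, and the proof of Lemma~\ref{lemR} gives
\[
|\bar U_\x|\le C\bar u_\x\le\frac C{t+L},\qquad |F|+|\bar U_\x|^2+|\bar U_{\x\x}|\le\nu .
\]
Hence $\cQ\simeq\psi_\x^2/\bar v+\kappa\bar pg_\x^2+\frac12\bar p\bar u_\x(\gamma f^2+r^2)$ in $\Omega_3$. The last term absorbs the remainder $C\e\bar u_\x(f^2+g^2)$ in \eqref{RE}. This replaces Lemma~\ref{lem3}, and the rest of the proof is unchanged. \qed

\section{Spectrally Stable Shocks}\label{S7}
We now prove Lemma~\ref{lem3} in case (S). In $\Omega_3$, the system \eqref{pert} reads
\begin{equation}\label{ZS}
DZ=\cM Z+\dot X\cZ+\mathcal N .
\end{equation}
Here $\cM$ is linear with coefficients depending only on $y$, and its zeroth order coefficients are $O(|U^S_y|)$. The term $\mathcal N$ is at least quadratic. Let $\cH=H^1\times L^2\times L^2$. As in \eqref{Nbound}, $\|\mathcal N\|_{\cH(\Omega_3)}\le C\e\cD^{1/2}$.

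The operator $\cL=\sigma\partial_y+\cM$ on $L^2(\R)^3$, with domain $\mathcal W=H^1\times H^2\times H^2$, is the linearization about the shock in the variables $Z$. It satisfies $\cL\cZ=0$. In view of \eqref{shift} we put
\[
\cL_\varphi Z=\cL Z-\langle Z,\varphi\rangle\cZ .
\]
Define $\mathfrak p$ on the whole line by \eqref{p}, with $a=1+K(u^*-u^S)$ and with $-\langle Z,\varphi\rangle$ in place of $\dot X$. Let $\mathfrak q(Z)=\int_\R\mathfrak p\,dy$. The quadratic part of \eqref{RE} is the identity
\begin{equation}\label{lin}
aSZ\cdot\cL_\varphi Z=-\mathfrak p+\partial_y\big[a(\sigma E_0-J_0)\big].
\end{equation}
Let $\varpi=e^{-c_2|y|}$, with $c_2>0$ so small that $|U^S_y|\le C\varpi^3$. Write $[Z]^2=\|Y_y\|^2+\|\varpi Z\|^2$.

\subsection{Steady Perturbations}
\begin{lem}\label{lemSt}
Let $K$ be large. If $[Z]<\infty$, $\cL_\varphi Z=0$ and $\mathfrak q(Z)\le0$, then $Z=0$.
\end{lem}
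\begin{proof}
Put $\varsigma=-\langle Z,\varphi\rangle$, $\phi=v^Sf$ and $\chi=\theta^Sg$. Let $\pi_0,q_0$ be the linear parts of $\pi,q$. The equation $\cL Z+\varsigma\cZ=0$ is the travelling wave equation linearized in $(U,\sigma)$. Hence the three quantities
\begin{equation}\label{cons}
\begin{gathered}
\sigma\phi+\psi+\varsigma v^S,\qquad\pi_0-\sigma\psi-\varsigma u^S,\\
u^S\pi_0+\Pi^S\psi-q_0-\sigma(c_v\chi+u^S\psi)-\varsigma\big(c_v\theta^S+\tfrac12(u^S)^2\big)
\end{gathered}
\end{equation}
are constant. These relations have the form $\mathsf A(y)Z=\mathsf b(y)+O(|Y_y|)$, where $\mathsf A$ and $\mathsf b$ converge exponentially at $\pm\infty$. The limits of $\mathsf A$ are invertible by the Lax condition. So there are constants $Z_\pm$ such that $Z-Z_\pm$ is square integrable near $\pm\infty$. Since $Y_y\in L^2$, we get $Y\to Y_\pm$. Then \eqref{cons} gives $Z\to Z_\pm$ and $Y_y\to0$.

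The triple $(Z_-,Z_+,\varsigma)$ solves the linearized Rankine--Hugoniot relations. These determine $Z_-$ linearly from $(Z_+,\varsigma)$. Integrating \eqref{lin} gives
\[
\mathfrak q(Z)=(1+K\delta)\,\mathfrak f_+(Z_+)-\mathfrak f_-(Z_-),\qquad
\mathfrak f=\frac\sigma2\Big(\psi^2+\frac{P^2}{\cs^2}+c_p\theta h^2\Big)-\psi P .
\]
Here $P=pr$, and the coefficients of $\mathfrak f_+$ and $\mathfrak f_-$ are taken at $U_+$ and $U^*$. The form $\mathfrak f_+$ is positive definite, because $\sigma>\cs(U_+)$.

We claim that $\mathfrak f_-(Z_-)<0$ if $Z_+=0$ and $\varsigma\ne0$. Let $j=v_+-v^*$ and normalize $\varsigma j=1$. Linearizing \eqref{RH} in $(U^*,\sigma)$ gives
\[
\sigma\phi=1-\psi,\qquad P=\sigma(1+\psi),\qquad c_p\theta^*h=\sigma j .
\]
Put $m=(\sigma/\cs^*)^2\in(0,1)$ and $\mathsf e=\sigma v^*h=(p^*-p_+)/(c_pp^*)\in(0,1/c_p)$. By \eqref{rh} we have $\phi=v^*h-P/(\cs^*)^2$, which gives $(1-m)(1+\psi)=2-\mathsf e$. Therefore
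\[
-\frac2\sigma\mathfrak f_-(Z_-)=\frac{(2-\mathsf e)^2}{1-m}-1-\frac{\mathsf ej}{v^*}.
\]
The third relation in \eqref{RH} implies $j/v^*<2c_v$. So $\mathsf ej/v^*<2c_v\mathsf e<2(1-\mathsf e)$, and the right-hand side exceeds $(1-\mathsf e)^2$. This proves the claim.

It follows that $-\mathfrak f_-(Z_-)\ge c\varsigma^2-C|Z_+|^2$. For large $K$ we get $\mathfrak q(Z)\ge c(\varsigma^2+|Z_+|^2)$. Thus $\varsigma=0$ and $Z_\pm=0$, and the constants \eqref{cons} vanish. So $Z$ solves the variational equation of the planar profile system and decays at the saddle. Hence it is a multiple of $\cZ$. Since $\langle Z,\varphi\rangle=0$, it is zero.
\end{proof}

\begin{lem}\label{lemCo}
For $Z\in\mathcal W$,
\[
\mathfrak q(Z)\ge c[Z]^2-C\,\Xi(Z),\qquad \Xi(Z)=\min\big\{\|\varpi Z\|^2,\ \|\varpi\cL_\varphi Z\|^2\big\}.
\]
\end{lem}
\begin{proof}
The bound with $\|\varpi Z\|^2$ follows from Young's inequality. Suppose that the other bound fails. Since $|\mathfrak q(Z)|\le C[Z]^2$, there is a sequence with
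\[
[Z_i]=1,\qquad\limsup\mathfrak q(Z_i)\le0,\qquad\|\varpi\cL_\varphi Z_i\|\to0 .
\]
The first component of $\cL_\varphi Z$ is $\sigma f_y+\psi_y/v^S-\tau^Sf-\langle Z,\varphi\rangle\cZ_1$. So $\varpi\,\partial_yf_i$ is bounded in $L^2$. Along a subsequence, $Z_i\to Z$ locally uniformly and $\partial_yY_i\rightharpoonup Y_y$ in $L^2$.

Apart from $\int a(\psi_y^2/v^S+\kappa p^Sg_y^2)$, all terms of $\mathfrak q$ have coefficients $O(\varpi^3)$ and contain at most one derivative. These terms converge. Hence $\mathfrak q(Z)\le0$ and $\cL_\varphi Z=0$, and Lemma~\ref{lemSt} gives $Z=0$. It follows that $\|\partial_yY_i\|\to0$, and then $\|\varpi\,\partial_yf_i\|\to0$. The elementary inequality $\|\varpi Z\|\le C(|Z(0)|+\|\varpi Z_y\|)$ now gives $[Z_i]\to0$, a contradiction.
\end{proof}

\subsection{Linear Estimates}
Spectral stability is used only in the next lemma.
\begin{lem}\label{lemRes}
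For $\operatorname{Re}\lambda>0$, the operator $\lambda-\cL_\varphi$ is invertible, and
\[
\|\varpi\cL_\varphi(\lambda-\cL_\varphi)^{-1}\mathsf F\|\le C\|\mathsf F\|_\cH .
\]
\end{lem}
\begin{proof}
Let $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$ and $V=(\lambda-\cL)^{-1}\mathsf F$. The unique solution of $(\lambda-\cL_\varphi)Z=\mathsf F$ is $Z=V-(\lambda+1)^{-1}\langle V,\varphi\rangle\cZ$. Since $\cL_\varphi Z=\lambda Z-\mathsf F$, the bound holds on compact sets of such $\lambda$. It remains to treat small and large $|\lambda|$.

Let $\cD_*=[Z]^2+\|f_y\|^2+\|Y_{yy}\|^2$. Consider a real solution of $Z_t=\cL_\varphi Z+\mathsf F$. We use \eqref{lin}, and the linear versions of \eqref{Kanel} and \eqref{H1} with $D=\partial_t-\sigma\partial_y$. They give
\begin{align*}
\frac d{dt}\int aE_0+\mathfrak q(Z)&\le C\|\mathsf F\|\|Z\|,\\
\frac d{dt}\int\big(\tfrac12f_y^2-\psi f_y\big)+c\|f_y\|^2&\le C\big([Z]^2+\|\mathsf F\|_\cH^2\big),\\
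\frac d{dt}\int e_1+c\|Y_{yy}\|^2&\le C\big([Z]^2+\|f_y\|^2+\|\mathsf F\|_\cH^2\big).
\end{align*}
Add a small multiple of the second inequality, and a smaller multiple of the third, to the first. The resulting functional is nonnegative. Apply this, with Lemma~\ref{lemCo}, to the real and imaginary parts of $e^{\lambda t}Z$, and sum. The time derivative is then $2\operatorname{Re}\lambda$ times a nonnegative number. With $\|\mathsf F\|_\cH=1$ we get
\[
\cD_*\le C\big(\Xi(Z)+\|Z\|+1\big).
\]
The resolvent equation also gives
\[
|\lambda|\|Z\|\le C\cD_*^{1/2}+1,\qquad\|\varpi\cL_\varphi Z\|\le\min\big\{C\cD_*^{1/2},\ |\lambda|\cD_*^{1/2}+1\big\}.
\]
For large $|\lambda|$ we use $\Xi\le\|Z\|^2$ and obtain $\cD_*\le C$. For small $|\lambda|$ we use $\Xi\le2|\lambda|^2\cD_*+2$ and obtain $\cD_*\le C(\|Z\|+1)$. Then $|\lambda|^2\cD_*\le C(|\lambda|\cD_*^{1/2}+1)$, so $|\lambda|^2\cD_*\le C$. In both cases $\|\varpi\cL_\varphi Z\|\le C$.
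\end{proof}

\begin{lem}\label{lemT}
Let $Z\in C([0,T'];H^1)\cap L^2(0,T';\mathcal W)$ solve $Z_t=\cL_\varphi Z+\mathsf F$. Then, with $C$ independent of $T'$,
\[
\int_0^{T'}\|\varpi\cL_\varphi Z\|^2dt\le C\Big(\|Z(0)\|_{H^1}^2+\int_0^{T'}\|\mathsf F\|_\cH^2dt\Big).
\]
\end{lem}
\begin{proof}
For $Z_0=(f_0,Y_0)\in H^1$, let $\mathsf E(t)Z_0=e^{-t}\big(f_0(\cdot+\sigma t),\,e^{t\partial_y^2}Y_0\big)$. The norm of $\mathsf EZ_0$ in $L^2(\R_+;\mathcal W)$ is at most $C\|Z_0\|_{H^1}$. So is the norm of $(\partial_t-\cL_\varphi)\mathsf EZ_0$ in $L^2(\R_+;\cH)$. Subtracting $\mathsf EZ(0)$, we may assume $Z(0)=0$.

Extend $Z$ by $\mathsf E(t-T')Z(T')$ for $t>T'$, and extend $\mathsf F$ accordingly. The Laplace transforms satisfy
\[
\varpi\cL_\varphi\hat Z=\varpi\cL_\varphi(\lambda-\cL_\varphi)^{-1}\hat{\mathsf F}.
\]
By Lemma~\ref{lemRes}, the multiplier is bounded and holomorphic in $\operatorname{Re}\lambda>0$. By the Paley--Wiener theorem, it defines a bounded causal operator from $L^2(\R_+;\cH)$ to $L^2(\R_+;L^2)$. So the values of $\mathsf F$ after $T'$ do not affect $\varpi\cL_\varphi Z$ on $(0,T')$, and the estimate follows.
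\end{proof}

\subsection{Proof of Lemma \ref{lem3} in Case (S)}
Let $\tilde\zeta$ be a cutoff supported in $\Omega_3$ and equal to $1$ for $\x\ge(1+\frac52d)s$. Extend $\tilde Z=\tilde\zeta Z$ by zero to $y\in\R$. Where $\tilde\zeta\ne1$ we have $y\le-ds/2$. Hence $\dot X=-\langle\tilde Z,\varphi\rangle$ for large $L$.

To remove $\dot X$ from the transport term, we use the new time $t'=t+(X(t)-\beta)/\sigma$. With $\mathsf j=1+\dot X/\sigma$, we have $D=\mathsf j\,(\partial_{t'}-\sigma\partial_y)$. By \eqref{ZS}, $\partial_{t'}\tilde Z=\cL_\varphi\tilde Z+\mathsf F$, where
\[
\mathsf F=\mathsf j^{-1}\Big(\tilde\zeta\mathcal N+ZD\tilde\zeta+[\tilde\zeta,\cM]Z+(\tilde\zeta-1)\dot X\cZ\Big)+(\mathsf j^{-1}-1)\big(\cM\tilde Z+\dot X\cZ\big).
\]
The first component of $\cM\tilde Z$ contains no derivative of $f$. Therefore
\[
\|\mathsf F\|_\cH^2\le C(\e^2+s^{-2})\cD+Cs^{-2}\|Z\|^2 .
\]
Lemma~\ref{lemT} now shows that $\|\varpi\cL_\varphi\tilde Z\|^2$ is negligible. By Lemma~\ref{lemCo}, $\mathfrak q(\tilde Z)\succeq c[\tilde Z]^2$.

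We have $|\tilde\zeta_\x|\le C/s$, and $|U^S_\x|\le\nu$ where $\tilde\zeta\ne1$. So Lemma~\ref{lemN} gives
\[
I_3\simeq\mathfrak q(\tilde Z)+\int_{\Omega_3}(1-\tilde\zeta^2)\,a\Big(\frac{\psi_\x^2}{v^S}+\kappa p^Sg_\x^2\Big)\succeq c\int_{\Omega_3}|Y_\x|^2+c\|\varpi\tilde Z\|^2 .
\]
Finally, $\dot X^2+\int|U^S_y||\tilde Z|^2\le C\|\varpi\tilde Z\|^2$. This proves the lemma and completes the proof of Theorem~\ref{thm2}. \qed

\end{document}
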